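\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{MCG}}
\newcommand{\arcs}{\mathfrak{I}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tx}{\widetilde{x}}

\begin{document}

\title{The Dehn twist coefficient as an asymptotic winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller, Hubbard, and Turner showed that the mapping class group of a surface of finite or infinite type carries exactly one homogeneous quasimorphism that equals $1$ on a given non-trivial boundary twist and is non-negative on right-veering classes. We give a short, elementary proof. Cutting the annular cover along a single ray assigns a winding number to every arc, and the quasimorphism is the rate at which this number grows under iteration. The proof needs no left-orders, no minimal position of arcs, and no hyperbolic geometry.
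\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ denotes a connected oriented smooth surface, of finite or infinite type, and $\partial$ denotes a compact component of its boundary. The remaining boundary components, if there are any, need not be compact. We write $\G(\Sigma)$ for the group of orientation preserving diffeomorphisms of $\Sigma$ up to isotopy. Diffeomorphisms and isotopies are required to fix pointwise either all of $\partial\Sigma$ or only $\partial$; we treat the two conventions together. Let $T\in\G(\Sigma)$ be the positive (right-handed) Dehn twist about $\partial$. We assume that $T\neq 1$.

\begin{thm}[{Feller--Hubbard--Turner \cite[Theorem~1]{FHT}}]\label{thm:main}
Exactly one homogeneous quasimorphism $\omega\colon\G(\Sigma)\to\R$ satisfies $\omega(T)=1$ and $\omega(g)\geq 0$ for every $\partial$-right-veering $g\in\G(\Sigma)$.
\end{thm}

The quasimorphism $\omega$ is known as the \emph{Dehn twist coefficient (DTC)}. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The proof also yields the refinements obtained in~\cite{FHT}: the defect of $\omega$ is at most $1$, and other notions of positivity characterize the same quasimorphism; see Proposition~\ref{prop:DTC} and Remark~\ref{rem:cones}. We do not revisit the results of~\cite{FHT} on the image of $\omega$.

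The topological content of the proof is the following statement. Here $\arcs$ is the set of homotopy classes of essential arcs that start at a basepoint on $\partial$, and $I<J$ means that $J$ lies strictly to the right of $I$. Both notions are recalled in Section~\ref{sec:DTC}.

\begin{lemma}\label{lem:w}
The set $\arcs$ is non-empty, and there is a function $w\colon\arcs\to\Z$ such that, for all $I,J\in\arcs$,
\begin{enumerate}[\upshape(a)]
\item\label{it:twist} $w(T(I))=w(I)+1$, and
\item\label{it:right} if $w(I)<w(J)$, then $I<J$.
\end{enumerate}
\end{lemma}

We call $w(I)$ the \emph{winding number} of $I$. It is the signed number of times that the lift of $I$ to the annular cover crosses a fixed ray running from $\partial$ to infinity. The lemma implies that a mapping class changes the winding numbers of all arcs by the same amount, up to an error of $1$. Existence and uniqueness both follow from this one estimate, and for every $I\in\arcs$ we obtain
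\begin{equation}\label{eq:formula}
\omega(g)=\lim_{n\to\infty}\frac{w(g^n(I))}{n}.
\end{equation}

\subsection*{Relation to the original proof}
In~\cite{FHT}, the set $\arcs$ is first shown to be totally ordered. An integer, the floor of $g$, is then extracted by locating $g(I)$ among the arcs $T^k(I)$. The main topological task is to show that this is possible. It takes an explicit description of the lift of $T$ to the annular cover, a bigon argument, and a chain of four lemmas that compare arcs by means of their intersections in minimal position~\cite[Section~4]{FHT}. The theorem is then deduced from a general result on left-invariant relations, together with a comparison of the relations given by different arcs.

We keep the annular cover from~\cite{FHT}, but we construct the integer first and read off from it what is needed about the order. The reason to use a ray is that it avoids all but one boundary component of the cover. This makes~\eqref{it:twist} an exact equality, no matter what $T$ does near the far end of an arc. Property~\eqref{it:right} holds because arcs with different winding numbers can be drawn in disjoint regions of the universal cover. No intersections have to be removed or estimated, and we never use that $<$ is transitive.

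\subsection*{Relation to the fractional Dehn twist coefficient and translation numbers}
On surfaces of finite type, the DTC agrees with the fractional Dehn twist coefficient of Gabai--Oertel~\cite{GO} and Honda--Kazez--Mati\'c~\cite{HKM}; see~\cite{FHT}. Malyutin characterized this coefficient on braid groups by a positivity condition~\cite[Theorem~8.1]{Malyutin}. Using hyperbolic geometry, it can be described as a translation number; see~\cite{Malyutin} and~\cite[Theorem~4.16]{IK}. Measuring twisting in an annular cover is also a familiar idea, for instance from the annular projections of Masur--Minsky~\cite{MM}. For surfaces of infinite type, Bavard--Walker use the corresponding cover at a puncture to construct an action on the circle~\cite{BW}.

The algebraic half of our proof is Poincar\'e's construction of the translation number, and we claim no novelty for it. Abstract versions for sets with a height function are due to Ben~Simon--Hartnick~\cite[Section~2]{BSH2} and Ben~Simon~\cite{BS}. The principle that a quasimorphism can be recovered from a suitable set of positive elements appears in~\cite{BSH1}. We prove the version we need in full. What is new here is the direct construction of $w$ and the observation that Lemma~\ref{lem:w} suffices.

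\subsection*{Organization}
Section~\ref{sec:algebra} contains the algebra. In Section~\ref{sec:DTC}, we recall the definition of right-veering and derive Theorem~\ref{thm:main} from Lemma~\ref{lem:w}. The lemma is proved in Section~\ref{sec:ray}.

\section{Homogeneous quasimorphisms from winding numbers}\label{sec:algebra}

The \emph{defect} of a real-valued function $f$ on a group $G$ is the supremum of $|f(gh)-f(g)-f(h)|$ over all $g,h\in G$. If the defect is finite, $f$ is a \emph{quasimorphism}. It is \emph{homogeneous} if in addition $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\Z$. We use one standard fact~\cite[Lemma~2.21]{scl}: if $f$ is a quasimorphism of defect $D$, then its \emph{homogenization} $g\mapsto\lim_{n\to\infty}f(g^n)/n$ exists, is a homogeneous quasimorphism, and differs from $f$ by at most $D$.

\begin{prop}\label{prop:algebra}
Let a group $G$ act on a non-empty set $X$, and let $T\in G$ be central. Suppose that $w\colon X\to\Z$ satisfies
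\[
w(Tx)=w(x)+1\qquad\text{and}\qquad w(x)<w(y)\ \Longrightarrow\ w(gx)\leq w(gy)
\]
for all $x,y\in X$ and $g\in G$.
\begin{enumerate}[\upshape(i)]
\item\label{it:exist} The limit $\omega(g)\coloneqq\lim_{n\to\infty}w(g^nx)/n$ exists and does not depend on $x$. It defines a homogeneous quasimorphism with $\omega(T)=1$.
\item\label{it:unique} No other homogeneous quasimorphism equals $1$ on $T$ and is bounded below on
$P\coloneqq\{g\in G\mid w(gx)>w(x)\text{ for all }x\in X\}$.
\item\label{it:defect} The defect of $\omega$ is at most $1$.
\end{enumerate}
\end{prop}

Part~\eqref{it:defect} is not needed for Theorem~\ref{thm:main}.

\begin{proof}
Set $d(g,x)\coloneqq w(gx)-w(x)$. We claim that
\begin{equation}\label{eq:key}
|d(g,x)-d(g,y)|\leq 1\qquad\text{for all }g\in G\text{ and }x,y\in X.
\end{equation}
Since $T$ is central, replacing $y$ by $T^ky$ does not change $d(g,y)$. So we may assume that $w(y)=w(x)+1$. Then $w(gx)\leq w(gy)$, which says that $d(g,x)\leq d(g,y)+1$. The claim follows by symmetry.

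\eqref{it:exist} We have $d(gh,x)=d(g,hx)+d(h,x)$. By~\eqref{eq:key}, each function $d(\cdot,x)$ is therefore a quasimorphism of defect at most $1$, and all of them have the same homogenization. This homogenization is $\omega$. Since $d(T^n,x)=n$, we have $\omega(T)=1$.

\eqref{it:unique} Let $f$ be a homogeneous quasimorphism of defect $D$ with $f(T)=1$ and $f\geq C$ on $P$. Fix $x\in X$. Given $g\in G$, put $k\coloneqq d(g,x)-2$. Then $T^{-k}g\in P$ by~\eqref{eq:key}, so
\[
f(g)\geq f(T^k)+f(T^{-k}g)-D\geq d(g,x)-2+C-D.
\]
Applying this to $g^n$, dividing by $n$, and letting $n\to\infty$ gives $f(g)\geq\omega(g)$. The same inequality for $g^{-1}$ shows that $f(g)=\omega(g)$.

\eqref{it:defect} The difference $\omega(ah^na^{-1})-\omega(h^n)$ is bounded in $n$, so $\omega(aha^{-1})=\omega(h)$ by homogeneity. As $d(\cdot,y)$ differs from $\omega$ by at most $1$, we get $d(aha^{-1},y)\leq\omega(h)+1$ for all $a,h\in G$ and $y\in X$. Hence the identity
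\[
(gh)^n=(ghg^{-1})(g^2hg^{-2})\cdots(g^nhg^{-n})\,g^n
\]
gives $d((gh)^n,x)\leq n(\omega(h)+1)+d(g^n,x)$. In the limit, $\omega(gh)\leq\omega(g)+\omega(h)+1$. Applying this to $h^{-1}g^{-1}$ gives the matching lower bound.
\end{proof}

\section{Characterization of the Dehn twist coefficient}\label{sec:DTC}

We use the definitions of~\cite[Section~3]{FHT}. Choose $x_0\in\partial$ and a lift $\tx_0$ of $x_0$ to the universal cover $\tS$. Let $L$ be the component of $\partial\tS$ that contains $\tx_0$. Paths that start at $x_0$ are always lifted to start at $\tx_0$. A path from $x_0$ to $\partial\Sigma$ is \emph{essential} if it is not boundary parallel, that is, if its lift does not end on $L$. Let $\arcs$ be the set of homotopy classes of essential paths. Homotopies fix both endpoints, with one exception: under the convention that only $\partial$ is fixed, an endpoint on $\partial\Sigma\setminus\partial$ may slide along the boundary. The group $\G(\Sigma)$ acts on $\arcs$.

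\begin{definition}\label{def:right}
For distinct $I,J\in\arcs$, we write $I<J$ if their lifts are represented by properly embedded arcs $\alpha$ and $\beta$, respectively, such that $\alpha\cap\beta=\{\tx_0\}$ and $\beta$ lies on the right side of $\alpha$. We write $I\leq J$ if $I<J$ or $I=J$. A mapping class $g$ is \emph{$\partial$-right-veering} if $I\leq g(I)$ for all $I\in\arcs$, and \emph{strictly $\partial$-right-veering} if $I<g(I)$ for all $I\in\arcs$.
\end{definition}

The side on which $\beta$ lies does not depend on the representatives. Indeed, push the initial point of $\beta$ slightly to the left along $L$. The algebraic intersection number of the resulting arc with $\alpha$ is $\pm1$ if $\beta$ was on the right and $0$ if it was on the left, and this number is a homotopy invariant. In particular,
\begin{equation}\label{eq:asym}
I\leq J\text{ and }J<I\text{ cannot both hold.}
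\end{equation}
A representative of $g\in\G(\Sigma)$ lifts to an orientation preserving diffeomorphism of $\tS$ that fixes $\tx_0$, so
\begin{equation}\label{eq:inv}
I<J\ \Longrightarrow\ g(I)<g(J).
\end{equation}
Apart from Lemma~\ref{lem:w}, these are the only properties of $<$ that we use.

\begin{prop}\label{prop:DTC}
For $w$ as in Lemma~\ref{lem:w}, formula~\eqref{eq:formula} defines a homogeneous quasimorphism $\omega\colon\G(\Sigma)\to\R$ of defect at most $1$ with $\omega(T)=1$. If $I\leq g(I)$ for some $I\in\arcs$, then $\omega(g)\geq0$. Moreover, $\omega$ is the only homogeneous quasimorphism that equals $1$ on $T$ and is bounded below on the strictly $\partial$-right-veering classes.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:w}\eqref{it:right} and~\eqref{eq:asym}, $I\leq J$ implies $w(I)\leq w(J)$. Hence, using~\eqref{eq:inv},
\[
w(I)<w(J)\ \Longrightarrow\ I<J\ \Longrightarrow\ g(I)<g(J)\ \Longrightarrow\ w(g(I))\leq w(g(J)).
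\]
The twist $T$ is central, because every mapping class has a representative that is the identity on a collar of $\partial$. So Proposition~\ref{prop:algebra} applies to the action of $\G(\Sigma)$ on $\arcs$, which gives the first assertion. It also gives the last one, since every element of $P$ is strictly $\partial$-right-veering by Lemma~\ref{lem:w}\eqref{it:right}.

If $I\leq g(I)$, then $g^n(I)\leq g^{n+1}(I)$ for all $n$ by~\eqref{eq:inv}. Thus the sequence $w(g^n(I))$ is non-decreasing, and $\omega(g)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\arcs$ is non-empty, the quasimorphism $\omega$ of Proposition~\ref{prop:DTC} is non-negative on $\partial$-right-veering classes. Any quasimorphism as in the theorem is bounded below on the strictly $\partial$-right-veering classes, and so it equals~$\omega$.
\end{proof}

\begin{remark}\label{rem:cones}
Let $Q\subseteq\G(\Sigma)$ contain all strictly $\partial$-right-veering classes, and suppose that each $g\in Q$ satisfies $I\leq g(I)$ for some $I\in\arcs$. By Proposition~\ref{prop:DTC}, the DTC is non-negative on $Q$, and it is the only homogeneous quasimorphism that equals $1$ on $T$ and is bounded below on $Q$. This covers the sets $P_\Gamma$ and $P_{\Gamma,\lessdot}$ of positive elements considered in~\cite[Sections~3 and~8]{FHT}.
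\end{remark}

\section{Cutting the annular cover along a ray}\label{sec:ray}

It remains to prove Lemma~\ref{lem:w}. Since $T\neq1$, the surface $\Sigma$ is neither a disk nor a once-punctured disk, and if it is a compact annulus, then both of its boundary components are fixed.

Let $\delta$ be the loop at $x_0$ that runs once around $\partial$, heading to the right as seen by someone who faces into $\Sigma$. It has infinite order in $\pi_1(\Sigma,x_0)$, because this group is free and a null-homotopic simple closed curve bounds a disk~\cite[Theorem~1.7]{Epstein}. So $L$ is a line, and the deck transformation $\tau$ given by $\delta$ translates it to the right. We set $\tx_k\coloneqq\tau^k(\tx_0)$. The \emph{annular cover} is $A\coloneqq\tS/\langle\tau\rangle$. Its fundamental group is infinite cyclic and is generated by the boundary circle $\overline{L}\coloneqq L/\langle\tau\rangle$.

\begin{proof}[Proof of Lemma~\ref{lem:w}]
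We begin with the degenerate cases. If $\arcs$ were empty, then $\partial\Sigma=\partial$ and $\delta$ would generate $\pi_1(\Sigma,x_0)$. Capping off $\partial$ would give a simply connected surface without boundary, that is, a sphere or a plane. Then $\Sigma$ would be a disk or a once-punctured disk. Hence $\arcs\neq\emptyset$.

If $A$ is compact, then $\Sigma$ is compact with Euler characteristic $0$, so it is an annulus. Write $\tS=\R\times[0,1]$ with $\tx_0=(0,0)$ and $\tau(s,t)=(s+1,t)$. The lift of a class $I$ is represented by a straight segment from $(0,0)$ to some $(s,1)$, and $T$ adds $1$ to $s$. So $w(I)\coloneqq\lfloor s\rfloor$ satisfies~\eqref{it:twist} and~\eqref{it:right}. From now on, $A$ is non-compact.

\smallskip
\emph{Definition of $w$.}
Choose a properly embedded ray $c\subset A$ that starts on $\overline{L}$, away from the image of $\tx_0$, and otherwise lies in the interior of $A$. (For instance, triangulate $A$ and follow an infinite simple path in the dual graph. Such a path exists from every vertex, since this graph is infinite, connected, and locally finite.)

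The open set $U\coloneqq A\setminus c$ is connected, because $\overline{L}\setminus c$ joins the two sides of $c$. The generator $\overline{L}$ of $\pi_1(A)$ has algebraic intersection number $\pm1$ with $c$, so every loop in $U$ is null-homotopic in $A$. Therefore the preimage of $U$ in $\tS$ is a disjoint union of connected open sets
\[
U_k=\tau^k(U_0)\quad\text{with}\quad \tx_k\in U_k,\qquad k\in\Z.
\]
The preimage of $c$ meets $\partial\tS$ only in $L$. So every other component of $\partial\tS$ lies in a single $U_k$. We define $w(I)\coloneqq k$ if the lift of $I$ ends on a boundary component that lies in $U_k$.

\smallskip
\emph{Proof of~\eqref{it:twist}.}
If $I=[\gamma]$, then $T(I)=[\delta\cdot\gamma\cdot\eta]$, where $\eta$ is a loop in $\partial\Sigma$ (constant unless $\gamma$ ends on $\partial$). So if the lift of $I$ ends on the boundary component $B\subset U_k$, then the lift of $T(I)$ ends on $\tau(B)\subset U_{k+1}$.

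\smallskip
\emph{Proof of~\eqref{it:right}.}
Suppose that $j\coloneqq w(I)$ is smaller than $k\coloneqq w(J)$. Let $p\in U_j$ and $q\in U_k$ be the endpoints of the lifts of representatives of $I$ and $J$. Since $U_j$ and $U_k$ are connected, there are properly embedded arcs $\alpha\subset U_j$ from $\tx_j$ to $p$ and $\beta\subset U_k$ from $\tx_k$ to $q$, both transverse to the boundary. They are disjoint, because $U_j$ and $U_k$ are.

Choose a collar $\R\times[0,1]$ of $L$, with $\tx_i=(i,0)$ for all $i$, that meets $\alpha$ and $\beta$ exactly in $\{j\}\times[0,1]$ and $\{k\}\times[0,1]$. Replace these two segments by the straight segments from $(0,0)$ to $(j,1)$ and to $(k,1)$, respectively. The resulting embedded arcs run from $\tx_0$ to $p$ and to $q$. As $\tS$ is simply connected, they represent the lifts of $I$ and $J$. They meet only in $\tx_0$, and the second leaves $\tx_0$ on the right side of the first because $k>j$. Hence $I<J$.
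\end{proof}

\end{document}
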